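\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}

\title[Connections and the frame bundle]{Affine connections in algebraic dimension zero: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Dumitrescu and McKay that a compact complex manifold of algebraic dimension zero carrying a holomorphic affine connection has infinite fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conjecture of Dumitrescu and McKay \cite{DM} implies that a compact complex manifold has infinite fundamental group as soon as it carries a holomorphic affine connection, that is, a holomorphic connection on its tangent bundle. This holds for K\"ahler manifolds, which are then covered by tori \cite{IKO}. Among the non-K\"ahler manifolds with such connections are linear Hopf manifolds, parallelizable manifolds and the deformations of $\operatorname{SL}(2,\C)/\Gamma$ found by Ghys \cite{Gh}.

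Dumitrescu and McKay settled the case in which all meromorphic functions are constant. Their theorem was later extended to Cartan geometries of algebraic type \cite{BDM} and to certain branched connections \cite{Ga}. These works all build on the theory of Killing fields of rigid geometric structures. We give a proof which does without that theory. Its tools are Cramer's rule, the Jacobian criterion for algebraic independence and the Jacobi identity.

\section{Main results}

Manifolds are connected and of positive dimension, and connections may have torsion. A compact complex manifold is of \emph{algebraic dimension zero} when its only meromorphic functions are the constants. Our goal is the main theorem of \cite{DM}.

\begin{theorem}[Dumitrescu and McKay]\label{theorem:main}
If a compact complex manifold of algebraic dimension zero carries a holomorphic affine connection, then its fundamental group is infinite.
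\end{theorem}

As in earlier proofs, the essential step is to find commuting vector fields.

\begin{theorem}\label{theorem:fields}
Let $M$ be a simply connected compact complex manifold of dimension $n$ and algebraic dimension zero, with a holomorphic affine connection. Then $M$ has $n$ commuting holomorphic vector fields which are linearly independent at some point.
\end{theorem}

This statement is also known, and our contribution is its proof. In \cite[Proposition 2]{DM} and \cite[Lemma 3.1]{BDM} it is derived from Dumitrescu's theorem of local homogeneity on a dense open set \cite{Du1,Du2}. That theorem rests on Gromov's integrability theorem for infinitesimal isometries \cite{Gr} (see \cite{Me,Pe} for later proofs) and on Rosenlicht's theorem on rational quotients \cite{Ro}. The local Killing fields are made global by the extension theorem of Nomizu, Amores and Gromov \cite{No,Am,Gr}. They are then adjoined to the geometric structure, and the argument is run a second time to make them commute. We use none of these results. The vector fields appear, already global and commuting, as the parallel sections of one explicit flat bundle.

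The passage from Theorem~\ref{theorem:fields} to Theorem~\ref{theorem:main} takes eight lemmas in \cite{DM}. It can be made short by combining the arguments of \cite[Lemma 4.2(1),(2)]{BDM} and \cite[Corollary 1.4]{Du1}. We write this out in full and claim no novelty for it.

Section~\ref{section:zero} draws a consequence of algebraic dimension zero for functions on the frame bundle, without reference to a connection. Section~\ref{section:flat} constructs the flat bundle and proves both theorems. Section~\ref{section:conclusion} comments on the hypotheses.

\section{The frame bundle in algebraic dimension zero}\label{section:zero}

Let $M$ be a compact complex manifold of dimension $n$ and algebraic dimension zero. We start from a classical observation.

\begin{lemma}\label{lemma:sections}
If holomorphic sections $s_1,\dots,s_m$ of a vector bundle on $M$ are linearly dependent at each point of a nonempty open set, then they are linearly dependent over $\C$.
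\end{lemma}

\begin{proof}
By the identity theorem $s_1\wedge\dots\wedge s_m\equiv 0$. Take the least $k$ for which $s_1\wedge\dots\wedge s_k\equiv 0$. On the dense open set where $s_1,\dots,s_{k-1}$ are independent, $s_k=\sum_{i<k}h_is_i$ for unique functions $h_i$. In any local trivialization, Cramer's rule writes $h_i$ as a quotient of holomorphic minors. So $h_i$ is meromorphic on $M$, hence constant.
\end{proof}

Let $\pi\colon P\to M$ be the bundle of frames of $TM$. It is a principal bundle for $G=\GL(n,\C)$, acting on the right, and it is connected. Fix a finite atlas of connected charts $(U,z)$ on $M$. Writing a frame as $e_j=\sum_i g_{ij}\,\partial/\partial z_i$ gives coordinates $(z,g)$ on $\pi^{-1}(U)=U\times G$. Call a holomorphic function on $P$ \emph{regular} if, in each chart, it belongs to the ring
\[
R_U=\mathcal O(U)\bigl[g_{ij},\,1/\det g\bigr].
\]
Denote by $A$ the algebra of regular functions.

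A change of chart replaces $g$ by $J(z)g$, with $J$ holomorphic and invertible. This preserves the finite dimensional space of functions on a fibre given by polynomials of degree at most $d$ in the $g_{ij}$ and $1/\det g$. These spaces are therefore the fibres of a holomorphic vector bundle $E_d$ on $M$. Any finitely many regular functions are holomorphic sections of a single $E_d$.

Recall the Jacobian criterion \cite[Theorem 16.14]{Ei}: for a field $k$ of characteristic zero, $f_1,\dots,f_r\in k(x_1,\dots,x_m)$ are algebraically independent over $k$ if and only if the matrix $(\partial f_i/\partial x_j)$ has rank $r$.

\begin{lemma}\label{lemma:rank}
Let $f_1,\dots,f_r\in A$, and suppose that $f=(f_1,\dots,f_r)\colon P\to\C^r$ is a submersion at some point. Then there is a point $p\in P$ at which $df_p$ maps the vertical space $\ker d\pi_p$ onto $\C^r$.
\end{lemma}

\begin{proof}
Suppose not. Pick a chart $U$, let $k$ be the fraction field of $\mathcal O(U)$, and regard $f_1,\dots,f_r$ as elements of $k(g_{ij})$. All $r\times r$ minors of $\partial f/\partial g$ vanish, so these elements are algebraically dependent over $k$. Clearing denominators gives a finite relation
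\[
\sum_\mu c_\mu(z)\,f_1^{\mu_1}\cdots f_r^{\mu_r}=0,
\]
with $c_\mu\in\mathcal O(U)$ not all zero. The monomials in this relation are global sections of some $E_d$, linearly dependent at each point of $U$ where some $c_\mu$ is nonzero. By Lemma~\ref{lemma:sections} they are linearly dependent over $\C$. Thus a nonzero polynomial vanishes on $f(P)$. This is absurd, since $f(P)$ contains a nonempty open subset of $\C^r$.
\end{proof}

\section{Commuting vector fields from holomorphic connections}\label{section:flat}

Now give $M$ a holomorphic affine connection $\nabla$. For $p\in P$ put
\[
F_p=\{\xi\in T_pP \mid df(\xi)=0 \text{ for all } f\in A\}.
\]
We will show that these spaces form a vector bundle on which the Lie bracket is a flat connection. The construction is modelled on Bott's connection \cite{Bo} and on Molino's commuting sheaf of a transversely parallelizable foliation \cite{Mo}. The elements of $F_p$ are a variant of the Killing generators of \cite{No,Me,Pe}, with all regular functions in place of the curvature and its derivatives.

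Call a holomorphic vector field on $P$ \emph{regular} if its coefficients in the coordinates $(z,g)$ lie in $R_U$, for each chart. Since $R_U$ is stable under partial derivatives, regular vector fields map $A$ into $A$ and are closed under brackets.

\begin{lemma}\label{lemma:frame}
There are regular vector fields $X_1,\dots,X_N$, with $N=n+n^2$, which trivialize $TP$. Every regular vector field is of the form $\sum a_\alpha X_\alpha$ with $a_\alpha\in A$.
\end{lemma}

\begin{proof}
Take the generators $V_{jk}$ of the $G$-action, and the fields $H_j$ whose value at a frame is the $\nabla$-horizontal lift of its $j$-th vector. In terms of the Christoffel symbols,
\[
V_{jk}=\sum_i g_{ij}\pd{g_{ik}},\qquad
H_j=\sum_i g_{ij}\Bigl(\pd{z_i}-\sum_{a,b,c}\Gamma^a_{ib}(z)\,g_{bc}\pd{g_{ac}}\Bigr).
\]
The matrix of their coefficients is block triangular, with $n+1$ diagonal blocks equal to $g$. So it is invertible over $R_U$.
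\end{proof}

\begin{lemma}\label{lemma:bundle}
The spaces $F_p$ form a holomorphic subbundle $F\subset TP$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the local flow of some $X_\alpha$, and let $\xi\in F_p$ and $f\in A$. For every $k\ge0$, the $k$-th derivative at $0$ of the holomorphic function $t\mapsto d(f\circ\varphi_t)(\xi)$ is $d(X_\alpha^kf)(\xi)=0$. This function is therefore zero, so the local flows of the $X_\alpha$ preserve the spaces $F_p$. Compositions of these flows take $p$ to every nearby point, and $P$ is connected, so the codimension $r$ of $F_p$ is constant. Given $p$, choose $f_1,\dots,f_r\in A$ with independent differentials at $p$. By dimension, $F$ is the common kernel of $df_1,\dots,df_r$ near $p$.
\end{proof}

\begin{lemma}\label{lemma:flat}
There is a flat holomorphic connection $D$ on $F$ such that
\[
D_X\xi=[X,\xi]
\]
for every regular vector field $X$ and every local holomorphic section $\xi$ of $F$.
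\end{lemma}

\begin{proof}
For $f\in A$ we have $[X,\xi]f=X(\xi f)-\xi(Xf)=0$, so $[X,\xi]$ is a section of $F$. The bracket obeys the Leibniz rule in $\xi$ and the $X_\alpha$ trivialize $TP$, so $D_{X_\alpha}\xi=[X_\alpha,\xi]$ defines a connection on $F$. If $X=\sum a_\alpha X_\alpha$ is regular, then $\xi a_\alpha=0$, and hence
\[
[X,\xi]=\sum a_\alpha[X_\alpha,\xi]=D_X\xi.
\]
For regular $X$ and $Y$ this formula also applies to $[X,Y]$. The curvature of $D$, evaluated on $X$, $Y$ and $\xi$, is thus
\[
[X,[Y,\xi]]-[Y,[X,\xi]]-[[X,Y],\xi],
\]
which vanishes by the Jacobi identity.
\end{proof}

\begin{lemma}\label{lemma:monodromy}
If $M$ is simply connected, then every vector in $F$ is the value of a global parallel section.
\end{lemma}

\begin{proof}
By the homotopy exact sequence, $\pi_1(G)\to\pi_1(P)$ is onto. So $\pi_1(P,p)$ is generated by the loop $t\mapsto\varphi_{2\pi i t}(p)$, $0\le t\le1$, where
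\[
\varphi_t(q)=q\cdot\operatorname{diag}(e^t,1,\dots,1)
\]
is the flow of $V_{11}$. Local parallel sections commute with $V_{11}$, so parallel transport along this loop is given by the differential of the flow. Since $\varphi_{2\pi i}$ is the identity of $P$, the flat connection $D$ has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fields}]
By Lemma~\ref{lemma:flat}, a global parallel section $\xi$ of $F$ commutes with every regular vector field. In particular it commutes with the $V_{jk}$, so it is invariant under the connected group $G$. In each chart it therefore has the form
\[
\xi=\sum_i u_i(z)\pd{z_i}+\sum_{i,j,k}b_{ik}(z)\,g_{kj}\pd{g_{ij}}
\]
with $u_i$ and $b_{ik}$ holomorphic. This shows that $\xi$ projects to a holomorphic vector field on $M$, and that $\xi$ is itself regular. Hence any two global parallel sections commute, and so do their projections.

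Let $r$ be the codimension of $F$, and choose $f_1,\dots,f_r\in A$ whose differentials are independent somewhere. At the point $p$ provided by Lemma~\ref{lemma:rank}, the map $f=(f_1,\dots,f_r)$ satisfies
\[
T_pP=\ker df_p+\ker d\pi_p,
\]
and $\ker df_p=F_p$ by dimension. So $F_p$ projects onto $T_{\pi(p)}M$. Lift a basis of $T_{\pi(p)}M$ to $F_p$, extend the lifts to parallel sections by Lemma~\ref{lemma:monodromy}, and project these to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $\pi_1(M)$ is finite. The universal cover is compact and inherits the connection. If $h$ is meromorphic on that cover, the elementary symmetric functions of its translates by $\pi_1(M)$ descend to $M$ and are constant. So $h$ is a root of a monic polynomial over $\C$, and is constant too. We may thus assume that $M$ is simply connected.

Take $v_1,\dots,v_n$ from Theorem~\ref{theorem:fields}. The section $s=v_1\wedge\dots\wedge v_n$ of $\Lambda^nTM$ is nonzero on a dense open set. Any meromorphic $1$-form $\beta$ on $M$ is closed, because the meromorphic functions $\beta(v_i)$ are constant and so
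\[
d\beta(v_i,v_j)=v_i\bigl(\beta(v_j)\bigr)-v_j\bigl(\beta(v_i)\bigr)-\beta([v_i,v_j])=0.
\]
For the holomorphic connection induced on $\Lambda^nTM$, write $\nabla s=\alpha\otimes s$ with $\alpha$ a meromorphic $1$-form. The curvature of this connection is $d\alpha=0$ where $s\ne0$, so it vanishes everywhere. As $M$ is simply connected, $\Lambda^nTM$ has a nowhere zero parallel section $\sigma$. The holomorphic function $s/\sigma$ is a nonzero constant, so the $v_i$ form a basis of every tangent space.

There is then a holomorphic $1$-form $\beta$ on $M$ with $\beta(v_1)=1$. Being closed, it is the differential of a holomorphic function on the simply connected manifold $M$. That function is constant, which contradicts $\beta(v_1)=1$.
\end{proof}

\section{Conclusion}\label{section:conclusion}

The connection is used twice: to trivialize $TP$ by regular vector fields, and to trivialize $\Lambda^nTM$ in the last step. Lemmas~\ref{lemma:frame} to~\ref{lemma:monodromy} need no hypothesis on the algebraic dimension, so the parallel sections of $F$ give commuting vector fields on any simply connected compact complex manifold with a holomorphic affine connection. Algebraic dimension zero is what forces these fields, through Lemma~\ref{lemma:rank}, to span a tangent space. The argument does not decide the conjecture of \cite{DM} in positive algebraic dimension.

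\end{document}
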